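\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\N{\mathbb N}
\def\K{\mathcal K}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{On the modular Erd\H os-Szekeres problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n \ge 3$ and $q \ge 2$ be integers. We prove that every sufficiently large planar point set in general position spans a convex $n$-gon whose number of interior points is divisible by $q$. This settles a conjecture made by Bialostocki, Dierker and Voxman in 1991, which was known for $n \ge 5q/6 + O(1)$. The main step is a structure theorem: a large point set without empty convex $n$-gons contains a grid of high dimension all of whose rectangles are convex quadrilaterals.
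\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Erd\H os \& Szekeres \cite{ES}, every large planar point set in general position contains the vertices of a convex $n$-gon. For $n \le 6$, one may also ask that no point of the set lie inside the polygon, as shown by Harborth \cite{Ha}, Gerken \cite{Ge} and Nicol\'as \cite{Ni}. For $n \ge 7$, a construction of Horton \cite{Ho} rules this out. Bialostocki, Dierker \& Voxman \cite{BDV} proposed a zero-sum substitute, in which the number of interior points only has to vanish modulo a given integer. Surveys of this circle of problems can be found in \cite{MS,TV}.

\subsection{Definitions and notations}

All point sets have no three points on a line and no two points with the same abscissa; the second condition can always be arranged by a rotation. Since the proofs pass to limits, we allow coordinates in any ordered field. The coordinates of $p$ are $x(p)$ and $y(p)$, and we put $\tau(p) = y(p)/x(p)$ when $x(p) > 0$. A {\em line of} a set $X$ is a line through two of its points. Points listed from left to right form a {\em cup} (resp.\ a {\em cap}) if the slopes between consecutive ones increase (resp.\ decrease).

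A subset $X$ of a point set $P$ is:
\begin{itemize}
\item an {\em island} if $\conv(X) \cap P = X$,
\item a {\em $K$-island} if it is an island with $K$ points,
\item an {\em $n$-hole} if it is an $n$-island in convex position.
\end{itemize}
The intersection of $P$ with a convex set is an island, and so is an island of an island.

A {\em sequence} is an infinite point set $\{p_0, p_1, \dots\}$ with $x(p_0) < x(p_1) < \cdots$. Its image under $x \mapsto -x$ is a {\em leftward sequence}. A point set is {\em lacunary} if its abscissas are positive and any two of them differ by a factor of at least $4$.

Let $\N = \{0,1,2,\dots\}$. A set $S \subset \N$ is {\em piecewise syndetic} if, for some $g$, it contains arbitrarily long increasing lists whose consecutive differences are at most $g$. For non-empty finite sets of integers, $A < B$ means $\max A < \min B$.

\subsection{Background}

The problem in question is the following.

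\begin{conjecture}[Bialostocki-Dierker-Voxman \cite{BDV}]\label{conj}
For all $n \ge 3$ and $q \ge 2$, every sufficiently large finite point set spans a convex $n$-gon whose number of interior points is divisible by $q$.
\end{conjecture}

Apart from the cases $n \le 6$, the results known to us all require $n$ to be at least a constant multiple of $q$:
\begin{itemize}
\item the conjecture holds if $n \ge q+2$ \cite{BDV};
\item in such ranges, Caro \cite{Ca} and Koshelev \cite{Ko} lowered the number of points needed, and Caro also allowed weights in a finite abelian group;
\item K\'arolyi, Pach \& T\'oth \cite{KPT} proved the conjecture for $n \ge 5q/6 + O(1)$.
\end{itemize}
A recent account is given in \cite[Section 9.1]{KK}. A counterexample would have no $n$-hole, which leads to the question of what large sets without $n$-holes must contain. In this direction, Valtr \cite{Va1} proved that they span triangles with many interior points, extending a result from \cite{KPT}.

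\subsection{On grids and the main results}

Our main result is that Conjecture \ref{conj} is true.

\begin{theorem}\label{thmmain}
Let $n \ge 3$ and $q \ge 2$. There exists $N$ such that every finite set $P$ of at least $N$ points in general position in the plane contains the vertices of a convex $n$-gon for which the number of points of $P$ in the interior is divisible by $q$.
\end{theorem}

A {\em rectangle} in $\{0,\dots,d-1\}^d$ is a quadruple $(a,a',a'',a''')$ in which $a'$ is obtained from $a$ by raising a coordinate $i$, the element $a''$ by raising a coordinate $j > i$, and $a'''$ by making both changes. A {\em $d$-grid} in $P$ is a map $\gamma \colon \{0,\dots,d-1\}^d \to P$ such that
\begin{enumerate}[(a)]
\item $x(\gamma(a))$ is strictly increasing in each coordinate of $a$;
\item for every rectangle, $\gamma(a')$ and $\gamma(a'')$ lie on opposite sides of the line $\gamma(a)\gamma(a''')$.
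\end{enumerate}
Thus every rectangle is mapped to a convex quadrilateral. Translations, shears $(x,y) \mapsto (x, y + \lambda x)$ and the reflections in the two axes preserve the existence of holes and of grids.

\begin{theorem}\label{thmgrid}
Let $n \ge 3$ and $d \ge 2$. Every sufficiently large finite point set contains an $n$-hole or a $d$-grid.
\end{theorem}

Grids are useful because, as in a zonogon, each direction can be used once on the upper boundary and once on the lower boundary of a convex polygon. After an application of Ramsey's theorem, the unknown contributions of opposite edges cancel modulo $q$. The remaining error is a known integer, and it can be corrected by attaching small polygons to the edges. The proof of Theorem \ref{thmgrid} uses compactness, so we obtain no explicit value of $N$.

Section \ref{secaux} collects the Ramsey-type tools and several facts on sequences without holes. Section \ref{secmain} derives Theorem \ref{thmmain} from Theorem \ref{thmgrid}. The latter is proved for lacunary sets in Section \ref{seclac}, and Section \ref{secgen} reduces the general case to that one.

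\section{Auxiliary results}\label{secaux}

We begin with limits. For each $k$, let $P_k$ be a point set over an ordered field $F_k$, numbered from left to right by an interval of integers. Choose a {\em base point} in $P_k$, and shift the numbering so that it gets the number $0$. Fix a non-principal ultrafilter on $\N$, and let ``most $k$'' refer to it. If an integer $i$ is used for most $k$, then the points numbered $i$ define a point $p_i$ over the ultraproduct of the $F_k$. The set of these $p_i$ is the {\em limit}.

By \L o\'s's theorem, a system of polynomial inequalities in finitely many $p_i$ holds in the limit if and only if it holds for most $k$. Moreover, whether a finite set is an island depends only on the finitely many points between its first and its last point. Hence the absence of $n$-holes passes to the limit, and so does the absence of $d$-grids or of the splits defined below. A set of marked indices, or one extra point, can be carried to the limit in the same way.

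The first lemma recalls three classical results. A {\em box} in a product of sets of integers is a product of two-element subsets of the factors.

\begin{lemma}\label{lemramsey}
\begin{enumerate}[(a)]
\item {\rm (Product Ramsey theorem \cite[Chapter 5]{GRS})} Given $D, c, s$, let $M$ be large enough. For every $c$-colouring of the boxes in $\{0,\dots,M-1\}^D$, one can keep $s$ values in each coordinate so that all the remaining boxes have the same colour.
\item {\rm (Milliken \cite{Mi}, Taylor \cite{Ta})} For every finite colouring of the $r$-tuples $A_1 < \dots < A_r$ of non-empty finite sets of positive integers, there are such sets $D_1 < D_2 < \cdots$ for which all the $r$-tuples formed by unions of the $D_i$ have the same colour.
\item {\rm (Brown \cite{Br})} In every finite partition of a piecewise syndetic set, some part is piecewise syndetic.
\end{enumerate}
\end{lemma}

An {\em $(N,g)$-chain} is a list of integers $u_1, u_2, \dots, u_r$ with $N < u_{i+1} - u_i \le g$ for every $i<r$. Given $v_1, v_2, \dots$, we write $v(U) = \sum_{i \in U} v_i$ and $N_j = v_1 + \dots + v_j$, with $N_0 = 0$.

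\begin{lemma}\label{lemcube}
Let $S \subset \N$ be piecewise syndetic, and let $R_N$ be a binary relation on $\N$ for each $N \ge 0$. At least one of the following holds.
\begin{enumerate}[(a)]
\item For some $N$ and $g$, the set $S$ contains arbitrarily long $(N,g)$-chains in which $R_N(u_i,u_j)$ fails for all $i<j$.
\item There are integers $v_1, v_2, \dots$ with $v_j > N_{j-1}$, and $\delta_1, \delta_2, \ldots \in S$, such that $R_{N_{j-1}}(u,u+v_j)$ holds whenever $1 \le j \le k$ and $u = \delta_k + v(U)$ with $U \subset \{j+1,\dots,k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a) fails, and put $S_0 = S$. Suppose that $v_1,\dots,v_{j-1}$ and a piecewise syndetic set $S_{j-1} \subset S$ have been chosen, and let $N = N_{j-1}$. For some $g$, the set $S_{j-1}$ contains arbitrarily long $(N,g)$-chains. There is an $r$ such that every such chain with $r$ terms contains a related pair. Cutting long chains into pieces with $r$ terms, we see that the elements $u \in S_{j-1}$ related to some $u+v \in S_{j-1}$ with $N < v \le rg$ form a piecewise syndetic set. By Lemma \ref{lemramsey}(c), there is $v_j > N$ such that
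$$S_j = \{u \in S_{j-1} \mid u + v_j \in S_{j-1} \text{ and } R_N(u,u+v_j)\}$$
is piecewise syndetic. Now choose $\delta_k \in S_k$. Then $\delta_k + v(U) \in S_j$ for $U \subset \{j+1,\dots,k\}$, which gives (b).
\end{proof}

We turn to geometry. The next proof builds a cup with no point above its edges; cups and caps with empty regions on one side were used to find holes by Valtr \cite{Va1,Va2}.

\begin{lemma}\label{lemhull}
Let $Q$ be a sequence with no $n$-hole. There are points $b_1, b_2, \ldots \in Q$, listed from left to right, such that every $p \in Q$ with $x(p) \ge x(b_1)$ lies on or below every line $b_jb_{j+1}$. If a line has infinitely many points of $Q$ above it, then all but finitely many $b_j$ are above it.
\end{lemma}

We call $b_1, b_2, \dots$ an {\em upper hull} of $Q$.

\begin{proof}
Call $u \in Q$ {\em free} if the slopes from $u$ to the later points have no maximum. Suppose that infinitely many points are free. We construct a cup $u_1, u_2, \dots$ of free points such that every point between $u_j$ and $u_{j+1}$ in the order of $Q$ is below the segment $u_ju_{j+1}$. Then $u_1, \dots, u_n$ is an $n$-hole, a contradiction.

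Let $u_1$ be any free point, and suppose that $u_1, \dots, u_j$ have been chosen. If $j \ge 2$, then, since $u_{j-1}$ is free, some point after $u_j$ lies above the line $u_{j-1}u_j$. Choose a free point $z$ after that point (after $u_1$ if $j=1$). Let $u_{j+1}$ maximize the slope from $u_j$ among the points after $u_j$, up to and including $z$. It only remains to show that $u_{j+1}$ is free.

If it is not, then $u_{j+1} \neq z$, and the slope from $u_{j+1}$ attains its maximum at some $w$. Since $u_j$ is free, some point after $u_{j+1}$ is above the line $u_ju_{j+1}$. Hence $w$ is above this line, and so $w$ comes after $z$. Now $z$ and all the points after $w$ are below the line $u_{j+1}w$. Therefore all the points after $w$ are below the line $zw$, and $z$ is not free. This contradiction completes the construction.

So only finitely many points are free. Take $b_1$ after all of them, and let $b_{j+1}$ maximize the slope from $b_j$. The path $b_1b_2\cdots$ is the graph of a concave function lying on or above all the points from $b_1$ onwards, which gives the first assertion. If this graph is above a line at two abscissas, then it is above the line between them, which gives the second.
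\end{proof}

\begin{lemma}\label{lemgrowth}
A sequence $Q$ with no $n$-hole contains no points $a_1, a_2, \dots$ such that $x(a_{j+1}) \ge 2x(a_j) > 0$ and $\tau(a_{j+1}) \ge 2\tau(a_j) > 0$ for every $j$.
\end{lemma}

\begin{proof}
Otherwise, the points $p \in Q$ with $x(p) > 0$ and $0 < \tau(p) \le \tau(a_j)$ for some $j$ form an infinite island $C$. Let $b_1, b_2, \dots$ be an upper hull of $C$. Choose $m$ with $x(b_m) \ge 2x(b_1)$, and $j$ with $\tau(b_m) \le \tau(a_j)$. Since $y(b_1) > 0$, the line $b_1b_m$ has slope at most $2\tau(a_j)$. Every $p \in C$ after $b_m$ is below this line, so $\tau(p) < 2\tau(a_j)$. This fails for $p = a_k$ with $k$ large.
\end{proof}

Let $X$ lie entirely to the left of $X'$. We say that $X$ and $X'$ {\em avoid each other} if $X'$ is above all the lines of $X$ and $X$ is below all the lines of $X'$, or if the same holds with ``above'' and ``below'' exchanged. This relation is familiar from the constructions in \cite{ES2,Ho}. A {\em $K$-split} is a pair of $K$-islands that avoid each other. A point $o$ is said to {\em $K$-mix} a set $Y$ if every $K$-island of $Y$ has a line passing above $o$ and a line passing below $o$.

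\begin{lemma}\label{lemsplit}
Let $K \ge 2$, and let $Q$ be a sequence with no $n$-hole and no $K$-split. For every $N$, there are an $N$-island $Y$ of $Q$ and a point $o \in Q$ to the right of $Y$ which $K$-mixes $Y$.
\end{lemma}

\begin{proof}
Let $C$ be an infinite island of $Q$. Call a $K$-island of $C$ {\em low in $C$} if each of its lines has infinitely many points of $C$ above it, and define {\em high} symmetrically.

Suppose that every infinite island contains a low $K$-island. Let $b_1, b_2, \dots$ be an upper hull of $Q$, and let $X$ be low in the part of $Q$ that starts at $b_1$. Let $p \in X$, and let $b_j$ be to the right of $X$. Since $p$ is below the line $b_jb_{j+1}$,
\begin{equation}\label{eqbelow}
\text{every point of $Q$ after $b_j$ is below the line $pb_j$.}
\end{equation}
Let $C'$ consist of the points of $Q$ to the right of $X$ which are above all the lines of $X$ and which, for each $p \in X$, are above at least one of these lines $pb_j$. For fixed $p$, the last condition defines a union of nested convex sets, so $C'$ is an island. By Lemma \ref{lemhull} and \eqref{eqbelow}, it contains all but finitely many $b_j$.

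Let $X'$ be low in $C'$. Take $p \in X$ and distinct $z, z' \in X'$, and choose $b_j$ as above with $z$ above the line $pb_j$. If $p$ were above the line $zz'$, then to the right of $z$ this line would run above $pz$, hence above $pb_j$. By \eqref{eqbelow}, only finitely many points would be above it, contrary to the choice of $X'$. So $X$ and $X'$ form a $K$-split, a contradiction.

Thus some infinite island has no low $K$-island, and this property is inherited by its infinite islands. Applying the reflected argument inside it, we get an infinite island $C$ with neither low nor high $K$-islands. Let $Y$ consist of the first $N$ points of $C$. One of the cells cut out by the lines of $Y$ contains infinitely many points of $C$, and any of them serves as $o$.
\end{proof}

The last lemma of this section produces lacunary subsets.

\begin{lemma}\label{lemthin}
Consider a family of finite sets $\{p_0, p_1, \dots\}$ of unbounded size, listed from left to right, which have no $n$-hole and satisfy $x(p_{j+W}) \ge 4x(p_j) > 0$ for a fixed $W$. Then, for some $n'$, its members contain arbitrarily large lacunary subsets which, as point sets in their own right, have no $n'$-hole.
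\end{lemma}

\begin{proof}
Colour $p_j$ by $j \bmod W$, so that each colour class is lacunary. Let $\Gamma$ be a minimal set of colours for which there are arbitrarily large islands using only colours from $\Gamma$, and call one colour of $\Gamma$ red. By minimality, there is a $K$ such that every island with colours in $\Gamma$ and at least $K$ points contains a red point.

Let $Z$ be a large island with colours in $\Gamma$. It has at least $\lfloor |Z|/K \rfloor$ red points. Suppose that the red points have an $nK$-hole, and divide its vertices into $K$ groups of $n$ consecutive ones. The $K$ resulting $n$-gons are disjoint, and each has a point of $Z$ inside. So the points of $Z$ inside the $nK$-gon form an island with at least $K$ points, none of them red, a contradiction.
\end{proof}

\section{On the number of interior points: Proof of Theorem \ref{thmmain}}\label{secmain}

An $n$-hole has no interior points, so we may assume that $P$ has none. By Theorem \ref{thmgrid}, it contains a $d$-grid $\gamma$, where $d$ is as large as we wish in terms of $n$ and $q$.

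\subsection{Orienting the grid}

Colour each box by recording, for all pairs $i<j$, the side on which $\gamma(a')$ lies in the rectangle with coordinates $i,j$ at the lowest corner of the box. Apply Lemma \ref{lemramsey}(a) and discard the largest remaining value in each coordinate. Then this side depends only on $i$ and $j$. Next apply Ramsey's theorem to the pairs of coordinates, keep $D = n^6$ coordinates and freeze the others. After a reflection $y \mapsto -y$ if necessary, $\gamma(a')$ is above the line $\gamma(a)\gamma(a''')$, and $\gamma(a'')$ is below it, for every remaining rectangle. The number of values in each coordinate is still as large as we wish.

Consequently, if several coordinates are raised one at a time, then
\begin{equation}\label{eqpaths}
\text{the increasing order of coordinates gives a cap, and the decreasing order gives a cup.}
\end{equation}
These two paths have the same ends, so together they bound a convex polygon.

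\subsection{Diagonals and pockets}

Divide the coordinates into $n^5$ {\em groups} of $n$ consecutive ones. A {\em diagonal} of a group is a segment $pp'$ joining two points of the grid, where $p'$ is obtained from $p$ by raising all the coordinates of that group. The cap and the cup in \eqref{eqpaths} bound, together with $pp'$, its {\em upper pocket} and its {\em lower pocket}.

A pocket is convex and contains at least $n-1$ points of $P \setminus \{p,p'\}$. List these by non-decreasing distance from the line $pp'$, and let $E_j$ consist of $p$, $p'$ and the first $j$ of them. Each $E_j$ is an island. Let $s \ge 1$ be the largest index such that $E_s$ is in convex position. Since there is no $n$-hole, we have $s \le n-3$, so $E_{s+1}$ exists. Let $c$ be the number of its points in the interior of its convex hull; then $1 \le c \le s$. We call $(s,c)$ the {\em type} of the pocket. Inside the pocket, we can attach to $pp'$ either
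\begin{enumerate}[(i)]
\item a convex polygon with $j$ new vertices and no interior points, for any $j \le s$; or
\item a convex polygon with $s+1-c$ new vertices and exactly $c$ interior points.
\end{enumerate}

Let $\beta(pp')$ be the number of points of $P$ which lie below $pp'$ and have abscissa strictly between those of $p$ and $p'$. Counting interior points through these numbers is a standard device; see \cite{EORW}. The {\em label} of a diagonal consists of $\beta(pp') \bmod q$ and the types of its two pockets.

Colour each box by the list of the labels of the $n^5$ diagonals that leave its lowest corner. By Lemma \ref{lemramsey}(a), we may keep three values in each coordinate, renamed $0,1,2$, so that all boxes have the same colour. Every $a \in \{0,1\}^D$ is the lowest corner of the box $\prod_i \{a_i, a_i+1\}$. Hence, within the cube $\{0,1\}^D$, all the diagonals of a given group have the same label.

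There are at most $n^4$ pairs of types. So we can select $n$ groups that share the type of their upper pockets and the type of their lower pockets. Of these two types, let $(s,c)$ be one with the smaller first entry.

\subsection{The polygon}

Write
$$n - 2 = k(s+c+1) + e, \qquad 0 \le e \le s+c,$$
and put $m = kc+1 \le n$. Take $m$ of the selected groups, and raise their $mn$ coordinates from $0$ to $1$, keeping all the others at $0$. The two paths in \eqref{eqpaths} bound a convex polygon $Z$. Keeping only every $n$-th vertex on each path, we get a convex $2m$-gon $Z_0$, which is a segment if $m=1$. Its upper boundary consists of one diagonal from each of the $m$ groups, and so does its lower boundary. Moreover, $Z$ is the union of $Z_0$, the upper pockets of the upper edges, and the lower pockets of the lower edges.

Let $I$ be the number of points of $P$ inside $Z_0$. Subtract the sum of $\beta$ over the lower edges from the sum of $\beta$ over the upper edges. The difference counts the interior points of $Z_0$ and the $m-1$ inner vertices of its lower boundary. Since the labels agree in pairs,
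\begin{equation}\label{eqcount}
I + kc = I + m - 1 \equiv 0 \pmod q.
\end{equation}

On the side whose pockets have type $(s,c)$, attach a polygon as in (ii) to $k$ of the $m$ edges. Since $m>k$, an unused edge remains on each side, and its pocket allows up to $s$ new vertices as in (i). As $e \le s+c \le 2s$, we can attach a total of $e$ new vertices to these two edges, with no interior points.

The resulting polygon is convex, because at each vertex of $Z_0$ its angle is contained in that of $Z$. Its number of vertices is
$$2m + k(s+1-c) + e = 2 + k(s+c+1) + e = n.$$
It has $I + kc$ interior points, which is a multiple of $q$ by \eqref{eqcount}. \qed

\section{On holes and grids: The lacunary case}\label{seclac}

The aim of this section is the following special case of Theorem \ref{thmgrid}.

\begin{proposition}\label{proplac}
Let $n \ge 3$ and $d \ge 2$. Every sufficiently large finite lacunary set contains an $n$-hole or a $d$-grid.
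\end{proposition}

\subsection{Sparse sets}

Call a point set in the quadrant $x, y > 0$ {\em $K$-sparse} if each of the functions $x$, $y$, $\tau$ is injective on it and takes fewer than $K$ values in every interval $[\lambda, 2\lambda]$. The projective maps
$$\phi(x,y) = (1/x,\, y/x) \quad \text{ and } \quad \psi(x,y) = (y,x)$$
preserve the quadrant, convexity inside it, and $K$-sparseness. They satisfy $\tau \circ \phi = y$ and $\tau \circ \psi = 1/\tau$.

\begin{lemma}\label{lemsparse}
For all $K$ and $n$, every sufficiently large finite $K$-sparse set has an $n$-hole.
\end{lemma}

\begin{proof}
Suppose not. Passing to a limit, we get a $K$-sparse sequence $p_0, p_1, \dots$ with no $n$-hole. All the sets below keep these two properties. Along an increasing list of values of $x$ or of $\tau$, every $K$ steps multiply the value by more than $2$. So, by Lemma \ref{lemgrowth},
\begin{equation}\label{eqnoincr}
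\text{no such sequence has an infinite subsequence on which $\tau$ increases.}
\end{equation}

Apply Lemma \ref{lemcube} with $S = \N$, where $R_N(u,u')$ means $\tau(p_{u+N}) < \tau(p_{u'+N})$. In case (b), take the limit with base points $p_{\delta_k}$. There $\tau$ increases along the indices $N_0, N_1, \dots$, contrary to \eqref{eqnoincr}. So (a) holds. After taking a limit along these chains, we may assume that $\tau$ decreases along an infinite set $S$ of indices with bounded gaps.

Apply Lemma \ref{lemcube} to this $S$, where now $R_N(u,u')$ means $y(p_u) > y(p_{u'})$. In case (b), take the limit with base points $p_{\delta_k + N_k}$. There $y$ increases along the indices $-N_0, -N_1, \dots$. Applying $\phi$ to the points with non-positive indices, we contradict \eqref{eqnoincr} again. So (a) holds. Thus there is a $g$ such that, for each $k$, some run of at most $2gk$ consecutive terms contains $2k$ marked points along which $y$ increases and $\tau$ decreases.

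Apply $\psi$ to this run and renumber it from left to right. The marked points get numbers $m_1 < \dots < m_{2k}$, and $\tau$ increases along them. There is an $i \le k$ with $m_{i+j} - m_i \le 2gj$ for all $j \le k$. Indeed, otherwise we could start at $i=1$ and jump repeatedly along a violating $j$, reaching some $i > k$ with $m_i - m_1 > 2g(i-1) \ge 2gk$. Take the limit as $k \to \infty$, based at the points numbered $m_i$. It has infinitely many marked points to the right of the base point, which contradicts \eqref{eqnoincr}.
\end{proof}

\subsection{Splits: Proof of Proposition \ref{proplac}}

Let $\K$ be the class of finite lacunary sets with no $n$-hole and no $d$-grid. It is closed under taking islands. Suppose that its members are of unbounded size. There are two cases.

\begin{enumerate}[(1)]
\item {\em For every $K \ge 2$, all the large members of $\K$ have a $K$-split.} By induction on $D$, every large member contains points $r_0, \dots, r_{2^D-1}$, listed from left to right, such that the two halves of each dyadic interval of indices give sets that avoid each other. Take $D = d^2$, and put $\gamma(a) = r_h$ with $h = \sum_{i=1}^d a_i 2^{d(i-1)}$.

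For each rectangle, there is a dyadic interval whose left half contains the indices of $\gamma(a), \gamma(a')$ and whose right half contains those of $\gamma(a''), \gamma(a''')$. Suppose, say, that $\gamma(a''')$ is above the line $\gamma(a)\gamma(a')$ and $\gamma(a)$ is below the line $\gamma(a'')\gamma(a''')$. Then $\gamma(a')$ is below the line $\gamma(a)\gamma(a''')$ and $\gamma(a'')$ is above it. The other possibility is symmetric. So $\gamma$ is a $d$-grid, a contradiction.

\item {\em For some $K \ge 2$, there are arbitrarily large members of $\K$ with no $K$-split.} Take their limit, based at the leftmost points. Lemma \ref{lemsplit} gives, for each $N$, an $N$-island $Y_N$ and a point $o_N$ to its right which $K$-mixes it. Take the limit of the $Y_N$, based at their rightmost points, and carry $o_N$ along. We get a lacunary leftward sequence with no $n$-hole and no $K$-split, and a point $o$ to its right which $K$-mixes it. By the mirror image of Lemma \ref{lemsplit}, this leftward sequence contains an arbitrarily large finite island $Y$ and a point $w$ to the left of $Y$ which also $K$-mixes $Y$. Notice that $x(w) > 0$.

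Consider the affine functions $z_0 = x(o) - x$ and $z_1 = x - x(w)$, which are positive on $Y$. Let $z_2$ be the signed vertical distance from the line $wo$, with the sign chosen so that $z_2 > 0$ on at least half of $Y$. Let $Y' \subset Y$ be the island where $z_2 > 0$. By general position, the ratios $z_1/z_0$, $z_2/z_0$ and $z_2/z_1$ are injective on $Y'$. Since $Y'$ is lacunary and $x(w)>0$, the ratio $z_1/z_0$ is multiplied by at least $4$ from each point to the next.

Suppose that $z_2/z_0$ lies in an interval $[\lambda,2\lambda]$ at $K$ or more points of $Y'$. This condition defines a convex set, so the first $K$ of these points form an island. Along it, $z_2/z_1$ decreases. Hence the slopes from $w$ are monotone, and $w$ is on the same side of all the lines of this island. This is impossible, since $w$ $K$-mixes $Y$. Likewise, if $z_2/z_1$ lies in $[\lambda,2\lambda]$ at $K$ points, then $z_2/z_0$ increases along a $K$-island, and $o$ is on the same side of all its lines. This is impossible too.

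Therefore the projective map $(z_1/z_0,\, z_2/z_0)$ sends $Y'$ to a $K$-sparse set. As $z_0 > 0$ on $Y'$, the image has no $n$-hole. For $Y$ large, this contradicts Lemma \ref{lemsparse}. \qed
\end{enumerate}

\section{On holes and grids: The general case}\label{secgen}

Suppose that Theorem \ref{thmgrid} fails for $n$ and $d$. Passing to a limit, we get a sequence $p_0, p_1, \dots$ with no $n$-hole and no $d$-grid. Write $x_u = x(p_u)$. Apply Lemma \ref{lemcube} with $S = \N$, where $R_N(u,u')$ means
\begin{equation}\label{eqsep}
x_{u'} - x_{u+N} \ge 2\big( (x_{u+N} - x_u) + (x_{u'+N} - x_{u'}) \big).
\end{equation}
In words, the two runs of $N+1$ terms that start at $u$ and $u'$ are far apart compared with their widths. We first exclude case (b) of that lemma, and then show that case (a) leads to lacunary sets.

\subsection{Runs that are far apart}

Assume that (b) holds. Replace the sequence by its limit with base points $p_{\delta_k}$. Then
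\begin{equation}\label{eqsepall}
R_{N_{h-1}}\big(v(U),\, v(U) + v_h\big) \quad \text{ for all $h \ge 1$ and all finite $U \subset \{h+1, h+2, \dots\}$.}
\end{equation}
Write $p(U) = p_{v(U)}$. For $B_0 < A < B_1 < A' < B_2$, put $B = B_0 \cup B_1 \cup B_2$. Colour this $5$-tuple by the sides on which $p(B \cup A)$ and $p(B \cup A')$ lie with respect to the line through $p(B)$ and $p(B \cup A \cup A')$. Let $D_1 < D_2 < \cdots$ be given by Lemma \ref{lemramsey}(b).

Suppose that the two sides are opposite. For $a \in \{0,\dots,d-1\}^d$, let $U_a$ be the union of $D_1, D_{d+1}, \dots, D_{d^2+1}$ and, for each $i$, of the first $a_i$ sets among $D_{(i-1)d+2}, \dots, D_{id}$. Then $a \mapsto p(U_a)$ is a $d$-grid, a contradiction. So the two sides agree, and after a reflection we may assume that both points are always below the line.

For a segment $e$, let $e^-$ and $e^+$ be its left and right ends, and let $f(e)$ be its slope. If $e$ lies entirely to the left of $\tilde e$, write $e \to \tilde e$ when $e^+$ and $\tilde e^-$ are both below the line $e^- \tilde e^+$. Equivalently, $\tilde e^+$ is above the line of $e$, and $e^-$ is above the line of $\tilde e$. In this case the slope of $e^- \tilde e^+$ lies strictly between $f(e)$ and $f(\tilde e) > f(e)$.

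This relation is transitive. Indeed, let $e_1 \to e_2 \to e_3$. To the right of $e_2^+$, the line of $e_2$ runs above that of $e_1$, so $e_3^+$ is above the line of $e_1$. To the left of $e_2^-$, the line of $e_2$ runs above that of $e_3$, so $e_1^-$ is above the line of $e_3$.

Fix $k$. For $\varepsilon \in \{0,1\}^k$, let $B_\varepsilon$ be the union of $D_1, D_3, \dots, D_{2k+3}$ and of the sets $D_{2j+2}$ with $\varepsilon_j = 1$. Let $e_\varepsilon$ be the segment from $p(B_\varepsilon)$ to $p(B_\varepsilon \cup D_2)$. Taking $A = D_2$ and $A' = D_{2j+2}$, we see that $e_\varepsilon \to e_{\varepsilon'}$ if $\varepsilon'$ is obtained by raising the coordinate $j$ of $\varepsilon$. By transitivity, the same holds if several coordinates are raised.

A {\em $j$-cluster} is a family $H$ of $2^j$ of these segments, obtained by fixing $\varepsilon_{j+1}, \dots, \varepsilon_k$. Its {\em first} and {\em last} segments are those with $\varepsilon_1, \dots, \varepsilon_j$ all equal to $0$ and all equal to $1$, respectively. Its {\em range} $\rho(H)$ is the slope of the last segment minus the slope of the first. The value of $\varepsilon_j$ divides $H$ into a {\em left half} and a {\em right half}. Let $\ell$ and $\ell'$ be their horizontal widths. By \eqref{eqsepall} with $h = \max D_{2j+2}$,
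\begin{equation}\label{eqgap}
\text{the horizontal gap between the two halves is at least } 2(\ell + \ell').
\end{equation}

We claim that, for $j \ge 2$, one of the halves has range less than $\frac34 \rho$, where $\rho = \rho(H)$. Let $e_1, e_2$ be the first and last segments of the left half, and $e_3, e_4$ those of the right half. Then $e_1 \to e_2 \to e_4$ and $e_1 \to e_3 \to e_4$. After a shear and a translation, $e_3$ lies on the $x$-axis. Thus $-\rho < f(e_1) < 0 < f(e_4) < \rho$ and $y(e_1^-) > 0$. Since $e_2^+$ is above the line of $e_1$, we have $y(e_2^+) > -\rho\ell$. Since $e_3^-$ is above the line of $e_4$, we have $y(e_4^+) < \rho\ell'$. Since $e_4^+$ is above the line of $e_2$, it follows from \eqref{eqgap} that
$$f(e_2) < \frac{y(e_4^+) - y(e_2^+)}{x(e_4^+) - x(e_2^+)} < \frac{\rho}{2}.$$
The ranges of the two halves add up to $\rho + f(e_2) - f(e_3) < \frac32\rho$, which proves the claim.

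Descending from the $k$-cluster, we obtain $H_1 \subset \dots \subset H_k$, where $H_j$ is a $j$-cluster and $\rho(H_{j-1}) < \frac34\rho(H_j)$. Choose $e_* \in H_1$. The indices of the ends of the segments of $H_j$ differ by an amount bounded in terms of $j$ only. Hence we can let $k \to \infty$ and take the limit based at $e_*^-$. We get a set with no $n$-hole and an infinite chain $H_1 \subset H_2 \subset \cdots$ with the same properties. Put $\rho_j = \rho(H_j)$.

The reflection $x \mapsto -x$ reverses the relation $\to$ and exchanges left and right halves, while it preserves the ranges and \eqref{eqgap}. So we may assume that the set $J$ of those $j$ for which $H_{j-1}$ is the left half of $H_j$ is infinite. After a translation and a shear, $e_*^-$ is the origin and $f(e_*) = 0$. For $j \in J$, let $a_j$ be the right end of the last segment of $H_j$, and let $F_j$ be its slope. Since $e_*$ belongs to the left half of $H_j$,
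$$\tfrac14 \rho_j < \rho_j - \rho_{j-1} \le F_j \le \rho_j \quad \text{ and } \quad 0 < \tau(a_j) < F_j.$$
Let $j < j'$ be in $J$. The origin and $a_j$ belong to the left half of $H_{j'}$, so $x(a_{j'}) \ge 2x(a_j)$ by \eqref{eqgap}. Moreover, $a_{j'}$ is above the line of slope $F_j$ through $a_j$. Hence
$$\tau(a_{j'}) > \tfrac12 F_j > \tfrac18 \rho_j.$$
Since $\tau(a_j) < \rho_j$ and $\rho_{j+1} > \frac43 \rho_j$, both $x$ and $\tau$ at least double at each step along a suitable subsequence of the $a_j$. This contradicts Lemma \ref{lemgrowth}, applied to the points to the right of the origin. Therefore (b) does not hold.

\subsection{Runs that are close together: Proof of Theorem \ref{thmgrid}}

We are left with case (a). For some $N$ and $g$, there are arbitrarily long $(N,g)$-chains $u_1, \dots, u_{r+1}$ in which \eqref{eqsep} fails for every pair. Put $\Delta_i = x_{u_{i+1}} - x_{u_i}$. Since $u_i + N < u_{i+1}$, we get
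$$x_{u_k} - x_{u_{i+1}} < 2(\Delta_i + \Delta_k) \quad \text{ for } 1 \le i < k \le r.$$
Choose $i$ with $\Delta_i$ minimal. These inequalities are symmetric under reversal of the chain, so after a reflection we may assume that $i \le (r+1)/2$. Translate so that $x_{u_{i+1}} = 0$. For $i < k \le r$, we have $x_{u_k} < 4\Delta_k$, that is, $x_{u_{k+1}} > \frac54 x_{u_k}$. As $(5/4)^7 > 4$, the run of terms with indices from $u_{i+2}$ to $u_{r+1}$ satisfies $x_{j+8g} \ge 4x_j > 0$.

These runs are arbitrarily long and have no $n$-hole. By Lemma \ref{lemthin}, they contain arbitrarily large lacunary sets with no $n'$-hole, for some fixed $n'$. By Proposition \ref{proplac}, one of these sets contains a $d$-grid. Then so does the original sequence, a contradiction. This proves Theorem \ref{thmgrid}, and with it Theorem \ref{thmmain}. \qed

\end{document}
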